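\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm}

\def\C{{\mathbb C}}
\def\Pj{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\ord{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Critical points on two levels]{The critical points of a plane polynomial on two levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
In \cite{Ch2} Chmutov constructed surfaces $f(x,y)=g(z)$ of degree $d$ with about $\frac5{12}d^3$ nodes. His polynomial $f$ has about $\frac56d^2$ critical points on two of its level curves, and in \cite{Ch3} he conjectured that this is asymptotically the maximum. He proved the upper bound $\frac78d^2$, cf.\ \cite{Ch1}, \cite{Ch3} and the account in \cite{BLS}. Breske, Labs and van Straten \cite{BLS} verified the conjecture for real simple line arrangements. For arbitrary complex polynomials we know of no improvement of the constant $\frac78$.\smallskip

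Here we lower this constant to
$$\frac{3+\sqrt5}{6}=0.8726\ldots$$
The gain is small, and Chmutov's conjecture remains open. The bound comes from an inequality for any number of levels, which holds in every degree and needs no assumption on the remaining critical points or on the behaviour at infinity. It also gives new bounds for complex line arrangements, and for surfaces and threefolds in separated variables.\smallskip

We shall pass to a covering of the plane branched along the level curves and apply Miyaoka's inequality to a sheaf generated by three explicit differentials. The use of this inequality after a base change branched at singular fibers goes back to Vojta \cite{Vo} and Tan \cite{Ta}. The idea of giving a curve a variable weight and then optimizing is taken from Langer \cite{La} and Miyaoka \cite{Mi2}. The explicit generators allow us to treat the line at infinity and the multiple components of the levels without studying their resolution.

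\section{Levels and logarithmic forms}

\noindent
Let $f\in\C[x,y]$ have degree $d\ge2$. For $c\in\C$ we denote by $\nu(c)$ the number of isolated critical points of $f$ with critical value $c$, counted without multiplicity. These are singular points of the reduced curve underlying $f=c$. Together with B\'ezout's theorem this gives
\begin{equation}\label{eq:trivial}
\nu(c)\le\frac{d(d-1)}2,\qquad \sum_c\nu(c)\le(d-1)^2 .
\end{equation}
Chmutov's polynomials have three critical values, for which $\nu/d^2$ tends to $\frac12$, $\frac13$ and $\frac16$. So \eqref{eq:trivial} is asymptotically sharp for one level and for three or more levels. Only the case of two levels is in question.\smallskip

We need the Miyaoka--Yau--Sakai inequality in its version for subsheaves, see \cite[Remark 4.18]{Mi1} and \cite{Mi2}.

\begin{thm}[Miyaoka]\label{thm:miyaoka}
Let $Z$ be a smooth complex projective surface and $D$ a simple normal crossing divisor on $Z$. Let $\cF\subset\Omega^1_Z(\log D)$ be a locally free subsheaf of rank two such that a positive multiple of $c_1(\cF)$ is effective. Then $c_1(\cF)^2\le3c_2(\cF)$.
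\end{thm}

\noindent
We fix distinct values $c_1,\dots,c_r$, integers $0<p_i<m$, and the weights
$$\alpha_i=1-\frac{p_i}m,\qquad s=\alpha_1+\dots+\alpha_r .$$
We assume $s>1$. Let $\Sigma$ be the set of nondegenerate critical points on the levels $c_1,\dots,c_r$, and let $\Sigma'$ be the set of isolated degenerate critical points on them. For a point $a$ on the level $c_i$ we write $\alpha(a)=\alpha_i$. We set
$$\lambda=\sum_{a\in\Sigma}\alpha(a)(2-\alpha(a)),\qquad
\lambda'=\sum_{a\in\Sigma'}\alpha(a)(2-\alpha(a)).$$
Our task is to estimate $\lambda+\lambda'$.

\section{The surface $Z$ and the bundle $\cF$}

\noindent
We begin with a covering on which the levels, and also their two branches at each point of $\Sigma$, acquire $m$-th roots.

\begin{lm}\label{l:cover}
There are a smooth projective surface $Z$ and a surjective morphism $\pi:Z\to\Pj^2$, finite over a neighbourhood of $\Sigma$, with the following properties.
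\begin{itemize}
\item[1)] There are rational functions $z_i$ on $Z$ with $z_i^m=f-c_i$.
\item[2)] Let $q$ lie over a point of $\Sigma$ on the level $c_i$. Then there are analytic coordinates $\xi,\eta$ at $q$ such that $\xi^m,\eta^m$ are coordinates at $\pi(q)$ and $f-c_i=(\xi\eta)^m$.
\end{itemize}
\end{lm}

\begin{proof}
If $\Sigma$ is empty, we only have to adjoin the $z_i$ and resolve. Otherwise let $R$ be the semilocal ring of $\C^2$ at $\Sigma$. By the Chinese remainder theorem and Nakayama's lemma its radical has two generators $u,v$. The curve $\prod(f-c_i)=0$ has a node at each point of $\Sigma$, so
$$\prod_i(f-c_i)=Au^2+Buv+Cv^2$$
with $A,B,C\in R$ and $B^2-4AC$ a unit. After a general linear change of $u,v$ the element $A$ is a unit too. We adjoin $\delta=\sqrt{B^2-4AC}$, which is a finite \'etale extension. The product now equals $u'v'$, where
$$u'=Au+\frac{B+\delta}2v,\qquad v'=u+\frac{B-\delta}{2A}v$$
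are parameters at every closed point. Next we adjoin $\xi,\eta$ with $\xi^m=u'$, $\eta^m=v'$. The resulting ring is regular, with parameters $\xi,\eta$. At each of its closed points $f-c_i$ is a unit or a unit times $(\xi\eta)^m$. So adjoining the $z_i$ and normalizing is again \'etale.

We choose a connected component and normalize $\Pj^2$ in its function field. This surface is smooth over $\Sigma$, and we let $Z$ be its minimal resolution. To get 2) we absorb into $\xi$ an $m$-th root of the unit $\prod_{j\ne i}(f-c_j)^{-1}$.
\end{proof}

\noindent
We may blow up $Z$ freely outside $\pi^{-1}(\Sigma)$. Let $H$ be the pullback of the line at infinity. We can assume that its support $D$ has simple normal crossings and that $f$ extends to a morphism $Z\to\Pj^1$. The fiber $F$ over $\infty$ satisfies $F\le dH$, and it is $m$ times the polar divisor of each $z_i$. Hence
$$M=(s-1)F$$
is an integral nef divisor with $M^2=0$. We consider
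$$w=\prod_i z_i^{m-p_i},\qquad \theta=\frac{df}{w}.$$
Near a zero of $z_i$ the form $\theta$ is a unit times $z_i^{p_i-1}dz_i$. Near $F$ it is a unit times $t^{m(s-1)}dt/t$, where $t=1/z_1$. So $\theta$ is a section of $\Omega^1_Z(\log D)(-M)$. The forms $dx,dy$ are sections of $\Omega^1_Z(\log D)(H)$. We obtain a homomorphism
$$(dx,dy,\theta):\ \cG=\cO(-H)\oplus\cO(-H)\oplus\cO(M)\longrightarrow\Omega^1_Z(\log D).$$
At the generic point its kernel is spanned by
$$\sigma=(f_x,f_y,-w).$$
The polar divisor of $w$ is $sF=F+M\le dH+M$. Therefore $\sigma$ is a global section of $\cG(dH)$. The points over $\Sigma$ are isolated zeros of $\sigma$. After further blow-ups the rest of its zero scheme is an effective divisor $E$, possibly zero. We put
$$P=(d-1)H-E .$$
Then $\sigma$ defines a sheaf $\cF_0$ by the exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow\cO(-P)\longrightarrow\cO\oplus\cO\oplus\cO(M+H)\longrightarrow\cF_0(H)\longrightarrow0 .
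\end{equation}
The first map vanishes only on the finite set $\pi^{-1}(\Sigma)$. So $\cF_0$ is torsion free of rank two, and locally free outside this set. In particular it is the image of $\cG$ in $\Omega^1_Z(\log D)$. Its double dual
$$\cF=\cF_0^{\vee\vee}\subset\Omega^1_Z(\log D)$$
is locally free.\smallskip

Let us compare $\cF$ and $\cF_0$ at a point $q$ as in Lemma~\ref{l:cover}. We write $p=p_i$, $k=m-p$ and
$$e_1=\xi^{p-1}d\xi,\qquad e_2=\eta^{p-1}d\eta .$$
The forms $dx,dy$ span the same module as $d(\xi^m),d(\eta^m)$, and $\theta$ is a unit times $(\xi\eta)^{p-1}d(\xi\eta)$. So $\cF_0$ is generated at $q$ by
$$\xi^ke_1,\qquad\eta^ke_2,\qquad\eta^pe_1+\xi^pe_2 .$$
The quotient $(\cO e_1\oplus\cO e_2)/\cF_0$ is the cokernel of the composition
$$\cO\xrightarrow{\ (1,1)\ }\cO/(\xi^k)\oplus\cO/(\eta^k)
\xrightarrow{\ \eta^p\oplus\xi^p\ }\cO/(\xi^k)\oplus\cO/(\eta^k).$$
The first map has a cokernel of length $k^2$. The second is injective and has a cokernel of length $2kp$. Hence $\cF=\cO e_1\oplus\cO e_2$ at $q$, and $\cF/\cF_0$ has length
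$$k^2+2kp=m^2\alpha_i(2-\alpha_i)$$
there. Since $\pi$ has local degree $m^2$ at $q$, there are $(\deg\pi)/m^2$ points over each point of $\Sigma$. We have proved:

\begin{lm}\label{l:length}
The sheaf $\cF/\cF_0$ has length $\lambda\deg\pi$.
\end{lm}

\section{The Chern numbers of $\cF$}

\noindent
From now on all intersection numbers and Chern numbers on $Z$ are divided by $\deg\pi$, so that $H^2=1$. From \eqref{eq:seq} and Lemma~\ref{l:length} we get
$$c_1(\cF(H))=P+M+H,\qquad c_2(\cF(H))=P(P+M+H)-\lambda .$$
Twisting back gives $c_1(\cF)=P+M-H$ and
\begin{equation}\label{eq:c2}
c_2(\cF)=c_2(\cF(H))-PH-MH=P^2+PM-MH-\lambda .
\end{equation}
As $M^2=0$, it follows that
\begin{equation}\label{eq:defect}
3c_2(\cF)-c_1(\cF)^2=2P^2+2PH+PM-MH-1-3\lambda .
\end{equation}
One of $f_x,f_y$ is a nonzero section of $\cO(P)$. The divisors $E$ and $dH-F$ are effective, and $H,M$ are nef. Therefore
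\begin{equation}\label{eq:bounds}
\begin{gathered}
0\le PH\le d-1,\qquad 0\le MH\le(s-1)d,\\
PM\le(d-1)MH .
\end{gathered}
\end{equation}

\begin{lm}\label{l:bmy}
We have $3c_2(\cF)-c_1(\cF)^2\ge-3sd$.
\end{lm}

\begin{proof}
If $c_1(\cF)^2>0$ and $c_1(\cF)H>0$, then $c_1(\cF)$ is big, and the left hand side is nonnegative by Theorem~\ref{thm:miyaoka}.

For the other cases we use that the nef bundle $\cG(H)$ maps onto $\cF(H)$ outside a finite set. This map is generically surjective on every curve, so $\cF(H)$ is nef. Hence $c_2(\cF(H))\ge0$, see \cite[Thm.~8.2.1]{Lz}, and \eqref{eq:c2} gives
$$c_2(\cF)\ge-(PH+MH)\ge-sd .$$
This settles the case $c_1(\cF)^2\le0$. If $c_1(\cF)H\le0$, then $PH+MH\le1$, so $c_2(\cF)\ge-1$ and $-1\le c_1(\cF)H\le0$. The Hodge index theorem gives $c_1(\cF)^2\le1$. The left hand side is then at least $-4$, and $-4\ge-3sd$.
\end{proof}

\noindent
The degenerate critical points enter through $P^2$.

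\begin{lm}\label{l:deg}
We have $2P^2\le2(d-1)^2-3\lambda'$.
\end{lm}

\begin{proof}
For $a\in\Sigma'$ let $E_a$ be the part of $E$ lying over $a$. It is disjoint from the rest of $E$, since $a$ is an isolated critical point. So $P'=P+\sum_aE_a$ is orthogonal to every $E_a$, and $P'H=PH$. By the Hodge index theorem
$$P^2=P'^2+\sum_aE_a^2\le(d-1)^2+\sum_aE_a^2 .$$
It remains to show that $-E_a^2\ge\frac32\alpha(2-\alpha)$, where $\alpha=\alpha(a)$.

Near $\pi^{-1}(a)$ the ideal $\cO(-E_a)$ is generated by $f_x,f_y,w$. We choose general affine coordinates centered at $a$, which does not change this ideal. Near $\pi^{-1}(a)$ we write the divisor of $f_y$ as $E_a+\Delta+\Gamma$, where $\Delta\ge0$ lies over $a$ and $\Gamma$ has no component over $a$. Since $f_y$ is a general combination of the partial derivatives, both $f_x$ and $f_y$ vanish on each component of $\Delta$ as sections of $\cO(-E_a)$. So $w$ trivializes $\cO(-E_a)$ on that component, and $E_a\Delta=0$. Now the projection formula gives
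$$-E_a^2=E_a\Gamma=\sum_\gamma\min\bigl(\ord_\gamma f_x,\ \alpha\ord_\gamma(f-f(a))\bigr).$$
Here $\gamma$ runs through the branches of $f_y=0$ at $a$, counted with multiplicity.

The sum of the numbers $\ord_\gamma f_x$ is the Milnor number $\mu\ge2$. On $\gamma$ we have $df=f_xdx$, so $\ord_\gamma(f-f(a))>\ord_\gamma f_x$. If $\mu\ge3$, we get $-E_a^2\ge\alpha\mu\ge3\alpha$. If $\mu=2$, the point is an ordinary cusp, there is one branch $\gamma$, and $-E_a^2\ge\min(2,3\alpha)$. Both $2$ and $3\alpha$ are at least $\frac32\alpha(2-\alpha)$.
\end{proof}

\noindent
We insert the two lemmas and \eqref{eq:bounds} into \eqref{eq:defect}:
\begin{eqnarray*}
3(\lambda+\lambda')&\le&2(d-1)^2+2(d-1)+(s-1)d(d-2)-1+3sd\\
&=&d^2-1+sd(d+1).
\end{eqnarray*}
The number $m$ has disappeared, so by continuity we can pass to real weights. The result is:

\begin{thm}\label{thm:main}
Let $f\in\C[x,y]$ have degree $d\ge2$ and let $c_1,\dots,c_r$ be distinct complex numbers. For all real $\alpha_i$ with $0<\alpha_i<1$ and $\sum\alpha_i>1$ we have
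$$3\sum_{i=1}^r\alpha_i(2-\alpha_i)\,\nu(c_i)\le d^2-1+d(d+1)\sum_{i=1}^r\alpha_i .$$
\end{thm}

\section{Two levels and separated variables}

\noindent
We take $r=2$. The weights $\alpha_1=\alpha_2=\frac12$ give only the constant $\frac89$, which corresponds to Miyaoka's bound $\frac49d(d-1)^2$ for nodal surfaces \cite{Mi1}. The best common weight is
$$\alpha=\frac{\sqrt5-1}2 .$$
It satisfies $1+2\alpha=\sqrt5$ and $\alpha(2-\alpha)=\sqrt5\,\alpha^2$. So Theorem~\ref{thm:main} yields $3\alpha^2(\nu(c_1)+\nu(c_2))\le d(d+1)$, that is:

\begin{thm}\label{thm:two}
A complex polynomial of degree $d$ in two variables has at most
$$\frac{3+\sqrt5}6\,d(d+1)$$
isolated critical points on any two levels together.
\end{thm}

\noindent
Unequal weights give more when the two levels have different sizes. Consider a sequence of polynomials with $d\to\infty$, for which $\nu(c_1)/d^2\to a$ and $\nu(c_2)/d^2\to b$, and assume $a+b\ge\frac56$. By \eqref{eq:trivial} both limits lie in $[\frac13,\frac12]$, and they are not both $\frac13$. So the weights $1-\frac1{6a}$ and $1-\frac1{6b}$ are admissible. In the limit Theorem~\ref{thm:main} reads
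$$3a-\frac1{12a}+3b-\frac1{12b}\le3-\frac1{6a}-\frac1{6b}.$$
For $a=\frac12$ this says $36b^2-16b+1\le0$. Hence we have:

\begin{prop}\label{p:profile}
If $a+b\ge\frac56$, then
$$a+b+\frac1{36}\Bigl(\frac1a+\frac1b\Bigr)\le1 .$$
In particular, let $f$ define $d$ complex affine lines, no two parallel and no three concurrent. Then $f$ has at most $\bigl(\frac{4+\sqrt7}{18}+o(1)\bigr)d^2$ critical points on any nonzero level.
\end{prop}

\noindent
The last constant is $0.3692\ldots$, where Chmutov's bound gives $\frac38$. For real lines the exact constant is $\frac13$, by \cite{BLS}.\smallskip

We turn to hypersurfaces. Let $\nu_1\ge\nu_2\ge\cdots$ be the numbers $\nu(c)$ in decreasing order. An isolated singular point of the affine surface $f(x,y)=g(z)$ is a pair of isolated critical points of $f$ and $g$ with the same value. If $g$ has degree at most $d$, it has at most $d/2$ such points on each level and fewer than $d$ in all. So the number of pairs is at most $\frac d2(\nu_1+\nu_2)$.

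For a threefold $f(x,y)=h(z,t)$ the Cauchy--Schwarz inequality reduces the count to a bound for $\sum\nu_i^2$. By \eqref{eq:trivial} and Theorem~\ref{thm:two}, the partial sums of the sequence $\nu_i/d(d+1)$ do not exceed those of
$$\frac12,\quad\frac{\sqrt5}6,\quad\frac{3-\sqrt5}6,\quad0,\ \dots$$
Both sequences are decreasing, so by convexity the same inequality holds for the sums of their squares. This proves:

\begin{prop}
Let $f,g,h$ be nonconstant polynomials of degree at most $d$. The affine surface $f(x,y)=g(z)$ has at most
$$\frac{3+\sqrt5}{12}\,d^2(d+1)$$
isolated singular points, and the affine threefold $f(x,y)=h(z,t)$ has at most
$$\frac{14-3\sqrt5}{18}\,d^2(d+1)^2 .$$
\end{prop}

\noindent
These constants are $0.4363\ldots$ and $0.4050\ldots$. The same argument with Chmutov's bound gives $0.4375$ and $0.40625$, while his polynomials realize $\frac5{12}$ and $\frac7{18}$.

\begin{rem}
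The constant of Theorem~\ref{thm:two} is the best one that Theorem~\ref{thm:main} can give. Indeed, two levels of density $(3+\sqrt5)/12$, with all other levels of density zero, satisfy the limiting inequality for every choice of weights. A proof of Chmutov's conjecture therefore needs a further idea.
\end{rem}

\end{document}
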